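\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
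\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\loc}{loc}

\title[Plane curves without linear determinantal representations]
{The local-global principle for linear determinantal representations
fails in every degree at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a smooth plane curve over a number field is cut out by the
determinant of a matrix of linear forms over every completion. Must this be
so over the field itself? The answer is known to be yes for lines and conics,
and no for cubics. We show that it is no in every higher degree, over every
number field, even for curves with a rational point. More precisely, in each
degree we construct infinitely many curves with an involution such that at
least $4.39\%$ of their quadratic twists are counterexamples. The obstruction
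comes from a fixed point formula, and applies when the Prym variety has
trivial Mordell--Weil group. To count such twists, we prove that the Selmer
groups of the two natural isogenies between the Prym variety and its dual are
independent, and that each has the Poonen--Rains distribution.
All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\mathbb{P}^2$ be a smooth plane curve of degree $d$ over a field
$k$. A \textit{linear determinantal representation} of $C$ over $k$ is a
$d\times d$ matrix of linear forms over $k$ whose determinant is an equation
of $C$. Over an algebraically closed field there are many of them
(\cite{Vin89, Bea00}). When $k$ is a number field, we say that $C$
\textit{fails the local-global principle} if it has such a representation
over every completion $k_v$, but none over $k$.

Ishitsuka \cite{Ish15} showed that lines and conics never fail this
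principle, and that a cubic fails it if its Jacobian has trivial
Mordell--Weil group. He deduced that at least $16.50\%$ of elliptic curves
over $\Q$ are counterexamples. In degree four, Ishitsuka--Ito--Ohshita
\cite{IIO21} showed that $X^4+Y^4+Z^4=0$ is a counterexample over $\Q$.
We are not aware of an earlier result in arbitrary degree.

In this paper we treat all degrees and all number fields, and we obtain a
proportion of counterexamples which depends on neither. Fix $d\ge4$, and
write $\{d-1,d\}=\{a,2n\}$ with $a$ odd. Let $U_d$ be the affine space of
polynomials
\begin{equation}\label{Eq:family}
 h(x,w)=x^a+w^n+\sum_{\substack{i+2j\le d-1\\ (i,j)\ne(a,0),\,(0,n)}}
 h_{ij}\,x^iw^j .
\end{equation}
Its dimension is $\lfloor (d+1)^2/4\rfloor-1$. For $h\in U_d(k)$ and
$c\in k^\times/k^{\times2}$, let $C_{h,c}\subset\mathbb{P}^2$ be the curve of
degree $d$ with affine equation
\[
 h(x,cy^2)=0 .
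\]
The curves $C_{h,c}$ are the quadratic twists of $C_{h,1}$ by the involution
$y\mapsto-y$. We order them by the \textit{height} $H(c)$, the product of the
norms of the primes at which $c$ has odd valuation. For a squarefree integer
$c$ and $k=\Q$, this is $|c|$.

\begin{theorem}[See Section \ref{Sec:LG}]\label{main}
Let $k$ be a number field and $d\ge4$. For a Zariski dense set of
$h\in U_d(k)$, the following hold.
\begin{enumerate}[(i)]
\item Every $C_{h,c}$ is smooth, has a $k$-rational point, and admits a
linear determinantal representation over each completion of $k$.
\item At least $4.39\%$ of the curves $C_{h,c}$ admit none over $k$, i.e.,
\[
 \liminf_{X\to\infty}
 \frac{\#\{c \mid H(c)\le X,\ C_{h,c}\text{ fails the local-global principle}\}}
 {\#\{c\mid H(c)\le X\}}\ge0.0439 .
\]
\end{enumerate}
These curves represent infinitely many isomorphism classes over $\bar k$.
\end{theorem}

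The polynomials $h$ are easy to find. If $k=\Q$ and $h$ lies outside a proper
closed subset of $U_d$, then $h-t$ works for $100\%$ of integers $t$
(Proposition \ref{Prop:good}).

\begin{corollary}\label{cor}
Let $k$ be a number field. The local-global principle for the existence of
linear determinantal representations holds for all smooth plane curves of
degree $d$ over $k$ if and only if $d\le2$.
\end{corollary}

Two results lie behind Theorem \ref{main}. The first shows that one need not
control the whole Mordell--Weil group of the Jacobian.

\begin{theorem}[See Theorem \ref{Thm:obs}]\label{mainObs}
Let $C$ be a smooth plane curve with an involution $\iota$ over a field $k$
of characteristic zero. Suppose that the fixed points of $\iota$ are one
rational point and one Galois orbit of size at least two. If the Prym variety
$P=(1-\iota)\Jac(C)$ satisfies $P(k)=0$, then $C$ has no linear determinantal
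representation over $k$.
\end{theorem}

Our Prym varieties come with a non-principal polarization, and multiplication
by $2$ factors as
$P\xrightarrow{\lambda_1}P^\vee\xrightarrow{\lambda_2}P$. Let $r_i(c)$ be the
$\F_2$-dimension of the $\lambda_i$-Selmer group for the curve $C_{h,c}$. The
second result compares these numbers with the distribution of Poonen--Rains
\cite{PR12},
\[
 \rho(r):=\prod_{j\ge0}(1+2^{-j})^{-1}\prod_{j=1}^r\frac{2}{2^j-1},
 \qquad \rho(0)=0.20971\dots.
\]

\begin{theorem}[See Theorem \ref{Thm:dist}]\label{mainDist}
For a Zariski dense set of $h\in U_d(k)$, there are two primes $\fp_1,\fp_2$
such that, among the classes $c$ with even valuation at both, those with
$(r_1(c),r_2(c))=(r_1,r_2)$ have density $\rho(r_1)\rho(r_2)$.
\end{theorem}

The proof of Theorem \ref{mainDist} uses several known ideas. Changing a
Selmer group one prime at a time, with the help of a prime of multiplicative
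reduction, is the method of Mazur--Rubin \cite{MR10}. Markov chains for Selmer
ranks are due to Swinnerton-Dyer \cite{SD08} and Klagsbrun--Mazur--Rubin
\cite{KMR14}, who ordered twists differently; Keliher--Park \cite{KP26} apply
them to an ordering by norm under the extended Riemann hypothesis. The
invariance of the Poonen--Rains quadratic form under twisting appears in
\cite{KMR13, Mor19}. Unconditional distribution results in the natural
ordering are due to Heath-Brown \cite{HB94}, Kane \cite{Kan13}, Smith
\cite{Smi22} and Bartel--Frengley--Morgan \cite{BFM26}, and we borrow from
Smith the division of the set of twists into boxes. Smith's distribution
theorem does not apply to $P$: it concerns \textit{uncofavored} modules,
whereas $\ker\lambda_1$ is a proper non-zero cofavored submodule of $P[2]$.
For $d=4$, Laga \cite{Lag23} studied average sizes of Selmer groups of these
Prym surfaces as $h$ varies.

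Section \ref{Sec:inv} contains the local existence result and the proof of
Theorem \ref{mainObs}. In Section \ref{Sec:Prym} we study the kernels of
$\lambda_1,\lambda_2$ and choose $h$. In Section \ref{Sec:Sel} we describe
the effect of one twisting prime on the Selmer groups. We prove Theorem
\ref{mainDist} in Section \ref{Sec:prop}, and Theorem \ref{main} in Section
\ref{Sec:LG}.

\begin{remark}
The proportion in Theorem \ref{main} is taken in a family of twists. We do
not prove that a positive proportion of \textit{all} plane curves of degree
$d\ge4$, ordered by the size of their coefficients, fail the principle. For
odd $d$, this would imply that a positive proportion of their Jacobians have
rank zero, which our method does not reach.
\end{remark}

\begin{notation}
We write $G_k=\Gal(\bar k/k)$, and $\Nm\fa$ for the absolute norm of an ideal.
From Section \ref{Sec:Prym} on, $k$ is a number field, and we fix an embedding
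$\bar k\subset\mathbb{C}$. The quadratic twist of an abelian variety $A$ by
$c$ is denoted by $A^c$.
\end{notation}

\section{Linear determinantal representations and involutions}\label{Sec:inv}

In this section, $C$ is a smooth plane curve of genus $g$ over a field $k$ of
characteristic zero. We use the following standard dictionary.

\begin{theorem}[{\cite{Bea00}, \cite[\S5]{Ish15}}]\label{Thm:dict}
The curve $C$ admits a linear determinantal representation over $k$ if and
only if it carries a line bundle $L$, defined over $k$, with
$H^0(C,L)=H^1(C,L)=0$.
\end{theorem}

\begin{lemma}\label{Lem:local}
If $C(k)$ is infinite, then $C$ admits a linear determinantal representation
over $k$. This applies when $k$ is a local field and $C(k)\neq\emptyset$.
\end{lemma}

\begin{proof}
Start with a line bundle $L$ of degree $-1$, so that $h^0(L)=0$ and
$h^1(L)=g$. If $h^1(L)>0$, choose $p\in C(k)$ outside the base locus of
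$\omega_C\otimes L^{-1}$. Then $h^1(L(p))=h^1(L)-1$, and $h^0(L(p))=0$ by
Riemann--Roch. After $g$ steps, Theorem \ref{Thm:dict} applies.
\end{proof}

\begin{theorem}\label{Thm:obs}
Let $\iota$ be an involution of $C$ over $k$ whose fixed points are
$O\in C(k)$ and a Galois orbit $R_1,\dots,R_a$ with $a\ge2$. Put
$P=(1-\iota)\Jac(C)$. If $P(k)=0$, then $C$ admits no linear determinantal
representation over $k$.
\end{theorem}

\begin{proof}
Let $L$ be a line bundle over $k$, of degree $e$. The class of
$L\otimes\iota^*L^{-1}$ is $(1-\iota)[L(-eO)]\in P(k)=0$. Hence there is an
isomorphism $u\colon\iota^*L\to L$ over $k$. Rescale it so that it is the
identity on the fiber at $O$. Then $u$ is an involution of $L$ covering
$\iota$. It acts on the fiber at $R_j$ by a sign, and this sign is independent
of $j$ because the $R_j$ are conjugate. The derivative of $\iota$ at each
fixed point is $-1$. The holomorphic Lefschetz formula
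\cite[Theorem 4.12]{AB68} therefore gives
\[
 \operatorname{tr}(u\mid H^0(C,L))-\operatorname{tr}(u\mid H^1(C,L))
 =\frac{1\pm a}{2}\ne0 .
\]
Thus every $L$ has non-zero cohomology, and we conclude by Theorem
\ref{Thm:dict}.
\end{proof}

\section{Preliminaries on Prym varieties and monodromy}\label{Sec:Prym}

\subsection{A pencil of plane curves}

Give $x$ and $w$ the weights $1/a$ and $1/n$. Every monomial in the sum in
\eqref{Eq:family} has weight less than $1$. Hence $h$ has $(a-1)(n-1)$
critical points, counted with multiplicity, while $F(x):=h(x,0)$ has $a-1$.
Let $\Delta_1,\Delta_2\in k[T]$ be the monic polynomials whose roots are the
corresponding critical values of $h$ and of $F$, and let $\Sigma_i$ be the
set of roots of $\Delta_i$.

We call $h$ \textit{generic} if $\Delta_1\Delta_2$ is separable. This is a
Zariski open condition. It holds for $h=F(x)+G(w)$ with $F,G$ general and
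$G(0)=0$. We fix a generic $h$, and put $\Sigma=\Sigma_1\cup\Sigma_2$.

Let $C_t\subset\mathbb{P}^2$ be the curve $h(x,y^2)=t$, with the involution
$\iota\colon y\mapsto-y$. One of the monomials $x^a,y^{2n}$ is the only term
of degree $d$, and the other has degree $d-1$. So $C_t$ has a unique point $O$
at infinity, and this point is smooth and rational. The curve $C_t$ is smooth
for $t\notin\Sigma$. For $t\in\Sigma_1$ its singularities are two nodes
exchanged by $\iota$, and for $t\in\Sigma_2$ it has a single node.

\subsection{Two isogenies}

Let $t\notin\Sigma$. The quotient $\pi\colon C_t\to B_t=C_t/\iota$ is ramified
at $O$ and at the $a$ points $R_j$ with $y=0$, $F(x)=t$. Put $J=\Jac(C_t)$ and
$P=(1-\iota)J$. Since $\pi$ is ramified, $\pi^*$ identifies $\Jac(B_t)$ with a
subvariety $J_0\subset J$, and we have $P\cap J_0=J_0[2]$ and $P^\vee=J/J_0$
(\cite{Mum74}). Put $A_1=P$ and $A_2=P^\vee$. Let
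\[
 \lambda_1\colon A_1\to A_2,\qquad\lambda_2\colon A_2\to A_1
\]
be the maps induced by the identity and by $1-\iota$. Both composites are
multiplication by $2$. The map $\lambda_1$ is the restriction of the principal
polarization, so both $\lambda_i$ are self-dual. Put $M_i=\ker\lambda_i$.
Then $\lambda_i(A_i[2])=M_{3-i}$, and
\[
 M_1\cong\Jac(B_t)[2],\qquad M_2\cong\F_2^{\,a}/\langle(1,\dots,1)\rangle .
\]
Indeed, $M_2=J^\iota/J_0$ is generated by the classes $R_j-O$, because an
invariant divisor class contains an invariant divisor. These classes are
killed by $2$, and their sum is $\operatorname{div}(y)$. There are no other
relations, since $\dim M_2=2g(C_t)-4g(B_t)=a-1$ by Riemann--Hurwitz.

\subsection{Monodromy}

Choose a distinguished system of loops $\gamma_s$ $(s\in\Sigma)$ generating
$\pi_1(\mathbb{C}\setminus\Sigma,t)$. Let $\Gamma_i$ be the image of this
group in $\Aut(M_i)$. For a vector $\delta$ in an alternating space over
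$\F_2$, we write $\tau_\delta$ for the transvection
$v\mapsto v+\langle v,\delta\rangle\delta$.

\begin{lemma}\label{Lem:mon}
Let $i\in\{1,2\}$.
\begin{enumerate}[(i)]
\item For $s\in\Sigma$, the operator $\gamma_s-1$ has rank at most one on the
Tate module $T_2P$.
\item The space $M_i$ has a non-degenerate alternating form and a basis
$(\delta_s)_{s\in\Sigma_i}$ such that $\gamma_s$ acts by $\tau_{\delta_s}$ for
$s\in\Sigma_i$, and trivially for $s\notin\Sigma_i$. The graph on $\Sigma_i$
joining $s$ and $s'$ when $\langle\delta_s,\delta_{s'}\rangle=1$ is connected.
\item The group $\Gamma_i$ contains an element of odd order with no non-zero
fixed vector.
\end{enumerate}
In particular, the monodromy group of $M_1\oplus M_2$ is
$\Gamma_1\times\Gamma_2$.
\end{lemma}

\begin{proof}
(i) By the Picard--Lefschetz formula, the image of $\gamma_s-1$ on
$H_1(C_t,\Q)$ lies in the span of $\delta$ and $\iota\delta$, for a vanishing
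cycle $\delta$. The anti-invariant part of this span is generated by
$\delta-\iota\delta$.

(ii), (iii) Take $i=1$. The family $B_t\colon h(x,w)=t$ is smooth outside
$\Sigma_1$. After a weighted rescaling of the variables, $h$ is a small
Morsification of $x^a+w^n$. Thus the affine curve $B_t\setminus\{\pi(O)\}$,
which has the same $H_1$ as $B_t$, retracts onto the Milnor fiber. The
vanishing cycles form a basis of its homology, and up to sign they lie in one
monodromy orbit (\cite[\S\S2--3]{AGV88}). The graph is connected, because the
span of any connected component is monodromy invariant. The classical
monodromy acts as the automorphism
$(x,w)\mapsto(e^{2\pi\sqrt{-1}/a}x,\,e^{2\pi\sqrt{-1}/n}w)$ of $x^a+w^n=1$.
Since $\gcd(a,n)=1$, its $n$-th power has odd order $a$, and the quotient by
that power is the $w$-line. So this power fixes no non-zero class with
coefficients in $\F_2$.

Take $i=2$. Since $a$ is odd, $M_2$ is the space of vectors of even weight in
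$\F_2^{\,a}$, with the dot product. The $a-1$ loops around $\Sigma_2$ act on
the roots of $F-t$ by transpositions which generate a transitive group. These
transpositions are therefore the edges of a tree, and $\Gamma_2=S_a$. The
transposition $(j\ l)$ is $\tau_{e_j+e_l}$, which gives (ii). An $a$-cycle
gives (iii).
\end{proof}

\begin{lemma}\label{Lem:group}
The $\Gamma_i$-module $M_i$ is irreducible, with $\End_{\Gamma_i}(M_i)=\F_2$
and $H^1(\Gamma_i,M_i)=0$. Its alternating form has a unique
$\Gamma_i$-invariant quadratic refinement $Q_i$.
\end{lemma}

\begin{proof}
A non-zero submodule contains a vector not orthogonal to some $\delta_s$. It
then contains $\delta_s$, and by connectedness it contains the whole basis.
An equivariant endomorphism preserves the line $\F_2\delta_s$, so it is $0$ or
$1$. A refinement is invariant exactly when it takes the value $1$ on every
$\delta_s$.

Call the $\Gamma_i$-conjugates of the $\delta_s$ \textit{roots}, and let $z$
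be a cocycle. For a root $\delta$, the relation $\tau_\delta^2=1$ gives
$\langle z(\tau_\delta),\delta\rangle=0$. If $\delta'\ne\delta$ is a root
orthogonal to $\delta$, the two transvections commute. This gives
$\langle z(\tau_\delta),\delta'\rangle\delta'
=\langle z(\tau_{\delta'}),\delta\rangle\delta$, so both sides vanish.

Now $\delta_s^\perp$ is spanned by roots. Indeed, take the basis vectors
orthogonal to $\delta_s$, and, for each two neighbors $u,u'$ of $s$, take
$\delta_u+\delta_{u'}$ if they are adjacent and
$\delta_u+\delta_{u'}+\delta_s$ otherwise. It follows that
$z(\tau_{\delta_s})=\epsilon_s\delta_s$ with $\epsilon_s\in\F_2$. Hence $z$ is
the coboundary of the vector $v$ with $\langle v,\delta_s\rangle=\epsilon_s$
for all $s\in\Sigma_i$.
\end{proof}

\subsection{Good members of the pencil}

\begin{definition}\label{Def:good}
We call $t\in k\setminus\Sigma$ \textit{good} if the following hold.
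\begin{enumerate}[(i)]
\item The image of $G_k$ in $\Aut(M_1\oplus M_2)$ contains
$\Gamma_1\times\Gamma_2$ as a normal subgroup.
\item For $i=1,2$, there is an odd prime $\fp_i$ with $\Nm\fp_i>10^4$ whose
inertia group acts on $T_2P$ through a procyclic group, with a generator
$\tau$ such that $\tau-1$ has rank one. Moreover, $\tau$ acts on $M_i$ by a
non-trivial transvection in $\Gamma_i$, and trivially on $M_{3-i}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{Prop:good}
Infinitely many $t\in k$ are good. If $k=\Q$, then $100\%$ of integers are
good.
\end{proposition}

\begin{proof}
By Hilbert's irreducibility theorem, for $t$ outside a thin set the image of
$G_k$ is the full arithmetic monodromy group of $M_1\oplus M_2$. This gives
(i).

After inverting finitely many primes, including those above $2$, the divisor
$\Delta_1\Delta_2=0$ in the affine line over $\OO_k$ is finite \'etale, and
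the Prym varieties form an abelian scheme over its complement. By Abhyankar's
lemma (\cite[XIII, \S5]{SGA1}; compare \cite{Bec91}), $T_2P$ is tamely
ramified along this divisor. Moreover, if $t$ is $\fp$-integral and
$v_\fp(\Delta_i(t))=1$, the image of inertia at $\fp$ is topologically
generated by a conjugate of some $\gamma_s$ with $s\in\Sigma_i$. By Lemma
\ref{Lem:mon}, such a prime $\fp$, if large enough, can serve as $\fp_i$.

Choose two distinct large primes $\fp_i$ such that $\Delta_i$ has a root
modulo $\fp_i$. The conditions on $t$ are then open and non-empty in
$k_{\fp_1}\times k_{\fp_2}$. The complement of a thin set is dense there
(\cite[Chapter 3]{Ser92}), which proves the first assertion. For $k=\Q$, a
thin set contains $0\%$ of the integers. For each large prime $p$ modulo which
$\Delta_i$ has a root, the condition $v_p(\Delta_i(t))=1$ has density at least
$(p-1)/p^2$. These conditions are independent, and the sum of their densities
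diverges. This proves the second assertion.
\end{proof}

\section{Selmer groups of twisted Prym varieties}\label{Sec:Sel}

In this section and the next, we fix a good $t$. Let $S$ be a finite set of
places containing the archimedean places, the primes above $2$ and the bad
primes of $P$, and such that the ring $\OO_S$ of $S$-integers is principal.
Note that $\fp_1,\fp_2\in S$.

\subsection{Local conditions}

Quadratic twisting does not change $M_i$. For a place $v$ and
$\eta_v\in k_v^\times/k_v^{\times2}$, let
\[
 W_i(\eta_v)\subset H^1(k_v,M_i)
\]
be the image of $A_{3-i}^{\eta_v}(k_v)$ under the connecting map of
$\lambda_i$. We call $\eta_v$ unramified if $k_v(\sqrt{\eta_v})/k_v$ is.
By Lemma \ref{Lem:group}, $M_i$ has only one non-zero invariant bilinear form,
so the Weil pairing of $\lambda_i$ is the form of Lemma \ref{Lem:mon}. It
gives a perfect pairing on $H^1(k_v,M_i)$. The form $Q_i$ is $G_k$-invariant,
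because it is unique and $\Gamma_i$ is normal in the Galois image.

\begin{lemma}\label{Lem:quad}
There are $\Q/\Z$-valued quadratic forms $q_{i,v}$ on the groups
$H^1(k_v,M_i)$, refining the local pairings, with the following properties.
For every $\eta_v$, the group $W_i(\eta_v)$ is its own annihilator, and
$q_{i,v}$ vanishes on it. For $z\in H^1(k,M_i)$, we have
$\sum_vq_{i,v}(z)=0$.
\end{lemma}

\begin{proof}
We first show that $\lambda_i$ is the isogeny $\phi_L$ attached to a symmetric
line bundle $L$ over $k$. Over $\bar k$, such bundles correspond, Galois
equivariantly, to quadratic refinements of the pairing $e_2(x,\lambda_iy)$ on
$A_i[2]$ (\cite[\S3]{PR11}). This pairing is the pullback of a non-degenerate
invariant form on $A_i[2]/M_i\cong M_{3-i}$. So $Q_{3-i}$ provides an
invariant refinement, and $L$ exists.

The theta group of $L$ is a central extension of $M_i$ by $\mathbb{G}_m$.
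Let $q_{i,v}$ be its connecting map
$H^1(k_v,M_i)\to\operatorname{Br}(k_v)\subset\Q/\Z$. For $\eta_v=1$, all the
assertions are proved in \cite[\S4]{PR12}. In general, the normalized
isomorphism $[-1]^*L\cong L$ descends $L$ to $A_i^{\eta_v}$, and the new theta
group is the twist of the old one by the automorphism induced by $-1$. This
automorphism is trivial on $\mathbb{G}_m$ and on $M_i$, so it is given by a
$G_k$-invariant homomorphism $M_i\to\{\pm1\}$. By Lemma \ref{Lem:group} it is
trivial. Hence all twists give the same form $q_{i,v}$, and \cite[\S4]{PR12}
applies to each of them.
\end{proof}

\begin{lemma}\label{Lem:unr}
\begin{enumerate}[(i)]
\item If $v\notin S$ or $v\in\{\fp_1,\fp_2\}$, and $\eta_v$ is unramified,
then $W_i(\eta_v)=H^1_\ur(k_v,M_i)$.
\item If $v\notin S$, $\eta_v$ is ramified and $H^0(k_v,M_{3-i})=0$, then
$W_i(\eta_v)\cap H^1_\ur(k_v,M_i)=0$.
\end{enumerate}
\end{lemma}

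\begin{proof}
Since $v$ is odd, every class in $W_i(\eta_v)$ comes from a point
$x\in A_{3-i}^{\eta_v}(k_v)$ of $2$-power order.

(i) The inertia invariants of $A_1[2^\infty]$ and $A_2[2^\infty]$ are
divisible. This is clear for $v\notin S$. At $\fp_1$ and $\fp_2$ it holds
because $\tau-1$ has rank one and is non-zero modulo $2$, both on $T_2P$ and
on its dual. So $x=2x'=\lambda_i(\lambda_{3-i}x')$ with $x'$ fixed by inertia,
and the class of $x$ is unramified. Both groups have order
$\#H^0(k_v,M_i)$, so they are equal.

(ii) If the class of $x$ is unramified, then $x=\lambda_i(x')$ with $x'$ fixed
by inertia. Some element of inertia acts on $A_i^{\eta_v}[2^\infty]$ by $-1$,
so $2x'=0$. Then $x\in H^0(k_v,M_{3-i})=0$.
\end{proof}

For a collection $\eta=(\eta_v)_v$, unramified at almost all places, define
\[
 \Sel_i(\eta):=\{z\in H^1(k,M_i)\mid z_v\in W_i(\eta_v)\text{ for all }v\},
 \qquad r_i(\eta):=\dim\Sel_i(\eta).
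\]
When $\eta$ comes from $c\in k^\times$, this is the usual Selmer group of
$\lambda_i\colon A_i^c\to A_{3-i}^c$.

\subsection{Special primes}\label{Sub:special}

Let $k_S$ be the maximal abelian extension of $k$ of exponent $2$ unramified
outside $S$, and put $K=k_S(M_1,M_2)$. By Lemma \ref{Lem:mon} (iii), there is
$\sigma\in\Gal(K/k)$ of odd order with no non-zero fixed vector in
$M_1\oplus M_2$. It is trivial on $k_S$. Let $\tau_i\in\Gal(K/k)$ generate an
inertia group at $\fp_i$.

The element $\tau_i\sigma$ has no non-zero fixed vector in $M_{3-i}$, and its
fixed space in $M_i$ is a line. Indeed, that space has dimension at most one,
since $\tau_i$ acts as a transvection $\tau_\delta$. Here $Q_i(\delta)=1$,
because $\tau_\delta$ preserves $Q_i$. Take $v$ with $\sigma v=v+\delta$. From
$Q_i(\sigma v)=Q_i(v)$ we get $\langle v,\delta\rangle=1$, and so
$\tau_i\sigma v=v$.

A prime $\fq\notin S$ is called \textit{special of type} $0$, $1$ or $2$ if
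its Frobenius in $\Gal(K/k)$ is conjugate to $\sigma$, $\tau_1\sigma$ or
$\tau_2\sigma$, respectively.

Class field theory identifies $\Gal(k_S/k)$ with the quotient of
$V_S:=\prod_{v\in S}k_v^\times/k_v^{\times2}$ by $\OO_S^\times$. The Frobenius
of $\fq$ corresponds to a generator of $\fq\OO_S$, and $\tau_i$ corresponds to
the class $\epsilon_i$ of a non-square unit at $\fp_i$. We may therefore
choose generators $\varpi_\fq$ of the ideals $\fq\OO_S$ such that
\begin{itemize}
\item the image of $\varpi_\fq$ in $V_S$ depends only on the Frobenius class
of $\fq$ in $\Gal(K/k)$, and
\item this image is $1$, $\epsilon_1$ or $\epsilon_2$ when $\fq$ is special of
type $0$, $1$ or $2$.
\end{itemize}

\begin{lemma}\label{Lem:indep}
Let $z_1,\dots,z_r\in H^1(k,M_i)$ be linearly independent, and let
$\fq_1,\dots,\fq_m\notin S$ be distinct primes. Then the homomorphism
$G_K\to M_i^r\times\{\pm1\}^m$ given by the $z_j$ and by the action on the
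elements $\sqrt{\varpi_{\fq_j}}$ is surjective.
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of $\Gal(K/k)\to\Aut(M_i)$. It embeds in
$\Aut(M_{3-i})\times\Gal(k_S/k)$, so it is centralized by the elements acting
trivially on $M_{3-i}$. The image of these elements in $\Aut(M_i)$ contains
$\Gamma_i$. Hence every equivariant homomorphism $Z\to M_i$ is zero.
Inflation-restriction and Lemma \ref{Lem:group} now give
$H^1(\Gal(K/k),M_i)=0$.

Thus the $z_j$ remain independent on $G_K$. The image of $G_K$ in $M_i^r$ is a
submodule, and it is everything by Lemma \ref{Lem:group}. The map to
$\{\pm1\}^m$ is surjective because $K/k$ is unramified at the $\fq_j$. The two
modules have no composition factor in common.
\end{proof}

\subsection{Changing one prime}

\begin{proposition}\label{Prop:step}
Suppose that $\eta$ and $\eta'$ differ only at a prime $\fq\notin S$, where
$\eta$ is unramified and $\eta'$ is ramified. Let
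$\loc_i\colon\Sel_i(\eta)\to H^1_\ur(k_\fq,M_i)$ be the localization map.
\begin{enumerate}[(i)]
\item We have $r_i(\eta')\le r_i(\eta)+\dim M_i$. If $\loc_i$ is surjective,
then $r_i(\eta')\le r_i(\eta)$.
\item If $\fq$ is special of a type other than $i$, then
$r_i(\eta')=r_i(\eta)$.
\item If $\fq$ is special of type $i$, then $r_i(\eta')=r_i(\eta)+1$ when
$\loc_i=0$, and $r_i(\eta')=r_i(\eta)-1$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the global classes satisfying the local conditions away from $\fq$.
Let $W$ be their image in $H^1(k_\fq,M_i)$, and let $r_0$ be the dimension of
the space of those which vanish at $\fq$. By Poitou--Tate duality, $W$ is its
own annihilator. By Lemma \ref{Lem:quad}, $q_{i,\fq}$ vanishes on $W$. We have
\[
 r_i(\eta)=r_0+\dim(W\cap H^1_\ur),\qquad
 r_i(\eta')=r_0+\dim(W\cap W_i(\eta'_\fq)).
\]
The three spaces $W$, $H^1_\ur$, $W_i(\eta'_\fq)$ have dimension
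$\dim H^0(k_\fq,M_i)$, and $W\cap H^1_\ur$ is the image of $\loc_i$. This
proves (i) and (ii).

In case (iii), $H^1_\ur$ and $W_i(\eta'_\fq)$ are distinct isotropic lines in
a plane, by Lemma \ref{Lem:unr}. Their generators pair non-trivially, so
$q_{i,\fq}$ does not vanish on the third line. Hence $W=H^1_\ur$ if
$\loc_i\ne0$, and $W=W_i(\eta'_\fq)$ otherwise.
\end{proof}

\section{Proportion of twists with given Selmer ranks}\label{Sec:prop}

\subsection{Settings and the precise statement of Theorem \ref{mainDist}}

Let $\mathcal{T}(X)$ be the set of $c\in k^\times/k^{\times2}$ with
$H(c)\le X$, and let $\mathcal{T}_0(X)$ be the subset of classes with even
valuation at $\fp_1$ and $\fp_2$. The primes of odd valuation of $c$ form a
squarefree ideal whose ideal class is a square, and every such ideal arises
from the same number of classes $c$. Counting squarefree ideals in ideal
classes gives
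\begin{equation}\label{Eq:count}
 \#\mathcal{T}(X)\asymp X,\qquad
 \lim_{X\to\infty}\frac{\#\mathcal{T}_0(X)}{\#\mathcal{T}(X)}
 =\prod_{i=1}^2\Bigl(1+\frac1{\Nm\fp_i}\Bigr)^{-1}>0.9998 .
\end{equation}

\begin{theorem}\label{Thm:dist}
For good $t$ and all integers $r_1,r_2\ge0$, we have
\[
 \lim_{X\to\infty}
 \frac{\#\{c\in\mathcal{T}_0(X)\mid r_1(c)=r_1,\ r_2(c)=r_2\}}
 {\#\mathcal{T}_0(X)}=\rho(r_1)\rho(r_2).
\]
\end{theorem}

We shall reveal the prime factors of $c$ one at a time. Put $\Lambda=\log X$
and $Y=\exp(\Lambda^\beta)$, where $\beta\in(0,1/4)$ is a small constant to be
chosen later. A \textit{short interval} is one of the $O(\Lambda^2)$ intervals
\[
 I=(y,(1+\Lambda^{-1})y],\qquad y=Y(1+\Lambda^{-1})^j\le X,\quad j\ge0 .
\]
We say that a prime lies in $I$ if its norm does. By the prime ideal theorem,
$I$ contains $\asymp y/(\Lambda\log y)$ primes. We write $\omega(\fa)$ for the
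number of prime factors of $\fa$.

\subsection{Equidistribution of Frobenius elements}

For a squarefree ideal $\fa$ prime to $S$, let $K_\fa$ be the maximal abelian
extension of $K$ of exponent $2$ unramified outside $S$ and $\fa$. It is
Galois over $k$, of degree $2^{O(\omega(\fa)+1)}$. It contains
$\sqrt{\varpi_\fp}$ for $\fp\mid\fa$. Every class in $H^1(k,M_i)$ unramified
outside $S$ and $\fa$ comes from $\Gal(K_\fa/k)$.

\begin{proposition}\label{Prop:equi}
For large $X$, there is a set of \textit{exceptional} ideals $\fl$, with
$\sum\Nm\fl^{-1}\ll\Lambda^{-1}$, such that the following holds. Suppose that
$\Nm\fa\le X$, that $\omega(\fa)\le3\log\Lambda$, and that $\fa$ has no
exceptional divisor. Then, for every short interval $I$, the Frobenius class
in $\Gal(K_\fa/k)$ of a uniformly chosen prime $\fq\nmid\fa$ in $I$ is within
$O(\Lambda^{-1})$, in total variation, of the class of a uniformly chosen
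element.
\end{proposition}

\begin{proof}
Let $K'$ run over the fields between $k$ and $K$. Let $\psi$ run over the
non-trivial primitive ray class characters of $K'$ of order dividing $2[K:k]$.
The \textit{level} $\fl$ of $\psi$ is the product of the primes of $k$ outside
$S$ lying below its conductor. The conductor has norm $O(\Nm\fl^{[K:k]})$. Fix
a large constant $E$. Call $\psi$, and also its level, exceptional if
$\Nm\fl\le X$ and
\begin{equation}\label{Eq:bad}
 \Bigl|\sum_{\Nm\mathfrak{Q}\in I}\psi(\mathfrak{Q})\Bigr|>y\Lambda^{-E}
\end{equation}
for some short interval $I$, where $\mathfrak{Q}$ runs over primes of $K'$.

We use two standard estimates. By the Siegel--Walfisz theorem for number
fields \cite{Gol70}, the sum in \eqref{Eq:bad} is $O(y(\log y)^{-e})$ for
every $e$, provided the norm of the conductor is bounded by a fixed power of
$\log y$. As $\log y\ge\Lambda^\beta$, no exceptional level has norm at most
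$\Lambda^{4E+10}$. By the large sieve for number fields \cite{Hux71}, there is
a constant $e_0$ such that
\[
 \sum_{\psi}\Bigl|\sum_{\Nm\fn\le Z}b_\fn\psi(\fn)\Bigr|^2
 \ll Z\sum_\fn|b_\fn|^2\qquad(Z\ge D^{e_0}),
\]
where $\psi$ runs over primitive characters with conductor of norm at most
$D$.

Fix $I$, and consider levels with $R<\Nm\fl\le2R$, so that we may take
$D\ll R^{[K:k]}$. Let $m\ge1$ be minimal with $y^m\ge D^{e_0}$. Then
$m\le1+O(\Lambda^{-\beta}\log R)$, and in particular $m\le\Lambda$. Apply the
large sieve to the $m$-th power of the sum in \eqref{Eq:bad}. Here $Z=(2y)^m$
and $\sum|b_\fn|^2\le m!\,O(y)^m$. So the number of $\psi$ satisfying
\eqref{Eq:bad} is
\[
 \ll m!\,O(\Lambda^{2E})^m\le\Lambda^{(2E+2)m}\le\Lambda^{2E+2}R^{1/2}.
\]
Summing over $I$ and over dyadic $R\ge\Lambda^{4E+10}$, we obtain
$\sum\Nm\fl^{-1}\ll\Lambda^{-1}$.

Now let $\fa$ be as in the statement. Take $\gamma\in\Gal(K/k)$, and put
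$K'=K^\gamma$ and $V=\Gal(K_\fa/K)$. As usual, primes of $k$ with Frobenius
conjugate to $\gamma$ are counted, with constant multiplicity, by primes of
$K'$ of relative degree one with Frobenius $\gamma$. The conjugacy classes of
$\Gal(K_\fa/K')$ above $\gamma$ are cosets of the commutator subgroup
$(\gamma-1)V$. They are therefore detected by abelian characters, and the
non-trivial ones are characters $\psi$ as above, of level dividing $\fa$. None
of these is exceptional. Hence each class receives its expected number of
primes in $I$, up to $O(y\Lambda^{-E})$. There are $\Lambda^{O(1)}$ classes
and $\gg y\Lambda^{-2}$ primes, so it suffices to take $E$ large.
\end{proof}

\subsection{A Markov chain}

Let $p_0,p_1,p_2>0$ be the relative densities of the three types among the
special primes. Consider the following Markov chain on pairs
$(r_1,r_2)\in\Z_{\ge0}^2$. With probability $p_0$ nothing changes. With
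probability $p_i$, for $i=1,2$, the coordinate $r_i$ moves: up by one with
probability $2^{-r_i}$, and down by one otherwise.

\begin{lemma}\label{Lem:chain}
There is $\kappa>0$ such that, as $N\to\infty$, the distribution after $N$
steps tends to $\rho\otimes\rho$, uniformly over initial states with
$r_1,r_2\le\kappa N$.
\end{lemma}

\begin{proof}
The chain is irreducible and aperiodic. The measure $\rho\otimes\rho$ is
stationary, since $\rho(r)2^{-r}=\rho(r+1)(1-2^{-r-1})$. One step replaces the
expected value $e$ of $2^{r_i}$ by $(1-p_i/2)e+3p_i/2$. If $\kappa$ is small,
these expected values are therefore bounded after $\lfloor N/2\rfloor$ steps.
At that time the state lies, with probability as close to $1$ as we wish, in a
fixed finite set. The convergence theorem for Markov chains applies to the
remaining steps.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:dist}}

Each square class can be written uniquely as
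$c=u\prod_{\fq\mid\ff}\varpi_\fq$, where
$u\in\OO_S^\times/\OO_S^{\times2}$ and $\ff$ is squarefree and prime to $S$.
Let $S(c)$ be the set of primes in $S$ at which $c$ has odd valuation. The
ratio $H(c)/\Nm\ff$ depends only on $S(c)$. So we may fix a set $S_0$ not
containing $\fp_1,\fp_2$, and prove the assertion, with error $o(X)$, for the
classes with $S(c)=S_0$ and $\Nm\ff\le X$.

\smallskip
\textit{Step 1: boxes.}
Write $\ff=\fm\fq_1\cdots\fq_N$, where $\fm$ collects the primes of norm at
most $Y$. By the Hardy--Ramanujan--Tur\'an theorem, all but $o(X)$ of the
ideals $\ff$ satisfy
\[
 \omega(\fm)\le2\beta\log\Lambda,\qquad
 \tfrac12\log\Lambda\le N\le2\log\Lambda .
\]
The number of $\ff$ with two prime factors in one short interval is
$\ll X\sum_I(\sum_{\fq\in I}\Nm\fq^{-1})^2=o(X)$. We discard these exceptions.
The remaining ideals fall into \textit{boxes}: a box is obtained by fixing
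$\fm$ and distinct short intervals $I_1,\dots,I_N$, and letting each $\fq_j$
run over $I_j$.

Norms in a box vary by a factor $1+o(1)$, so we may discard the boxes which
contain an ideal of norm greater than $X$. Only $O(X/\Lambda)$ ideals of norm
at most $X$ have an exceptional divisor. So we may also discard the boxes in
which the proportion of such ideals exceeds $\Lambda^{-1/2}$.

Fix $u$ and a remaining box, and choose the $\fq_j$ independently and
uniformly. Give $\fq_j$ the \textit{label} ``special'' if it is special, and
otherwise label it by its Frobenius class in $\Gal(K/k)$. We condition on all
the labels, which keeps the $\fq_j$ independent, and we renumber so that the
special primes come last. Outside a set of labelings of probability $o(1)$,
two things hold. First, there are at least $\kappa'\log\Lambda$ special
primes, where $\kappa'>0$ depends only on $K/k$; this follows from Proposition
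\ref{Prop:equi} with $\fa=(1)$ and the law of large numbers. Second, the
conditional probability that $\ff$ has an exceptional divisor is $o(1)$.

Let $\alpha\in V_S$ be the image of $c$ with the factors $\varpi_{\fq_j}$ of
the special $\fq_j$ omitted. By \S\ref{Sub:special}, $\alpha$ is determined by
the labels, and it differs from the image of $c$ only by an element of
$\langle\epsilon_1,\epsilon_2\rangle$. In particular the labels determine
$S(c)$. We assume $S(c)=S_0$, so that $\alpha$ is unramified at $\fp_1$ and
$\fp_2$. It remains to show that the conditional distribution of
$(r_1(c),r_2(c))$ is $\rho\otimes\rho+o(1)$.

\smallskip
\textit{Step 2: an auxiliary process.}
At each prime dividing $\ff$, choose one of the two ramified square classes by
an independent fair coin. For $0\le j<N$, let $\eta^{(j)}$ be the collection
which equals $\alpha$ on $S$, equals the chosen classes at the primes dividing
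$\fa_j:=\fm\fq_1\cdots\fq_j$, and is trivial elsewhere.

Suppose that $\eta^{(j)}$ has been revealed, and that $\fa_j$ has no
exceptional divisor. By Proposition \ref{Prop:equi}, the Frobenius of
$\fq_{j+1}$ in $\Gal(K_{\fa_j}/k)$ is equidistributed subject to its label,
up to an error $O(\Lambda^{-1})$. Localization at $\fq_{j+1}$ is evaluation of
cocycles at Frobenius, with values in $M_i/(\mathrm{Frob}-1)M_i$. By Lemma
\ref{Lem:indep}, given the Frobenius in $\Gal(K/k)$, the map $\loc_i$ is thus
a uniformly random linear map on $\Sel_i(\eta^{(j)})$. The errors from all
steps, together with the probability of meeting an exceptional divisor, add up
to $o(1)$. We ignore them from now on.

Initially $r_i(\eta^{(0)})\ll\omega(\fm)+1\ll\beta\log\Lambda$. By Proposition
\ref{Prop:step} (i), a step raises $r_i$ by at most $\dim M_i$, and it raises
$r_i$ with probability at most $2^{\dim M_i-r_i}$. There are at most
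$2\log\Lambda$ steps. So, with probability $1-o(1)$, no increase ever occurs
from a value $r_i\ge\beta\log\Lambda$. After the non-special primes we
therefore still have $r_i\ll\beta\log\Lambda$, with an implied constant
independent of $\beta$.

By Proposition \ref{Prop:step} (ii) and (iii), each special prime performs one
step of the Markov chain. Choose $\beta$ small enough in terms of $\kappa$ and
$\kappa'$. Then Lemma \ref{Lem:chain} shows that the pair of ranks of
$\eta^{(N-1)}$ has distribution $\rho\otimes\rho+o(1)$.

\smallskip
\textit{Step 3: the last prime replaces the coins.}
Fix $\fq_1,\dots,\fq_{N-1}$, and put $\fa=\fa_{N-1}$ and $\fq=\fq_N$. Let
$\eta$ be the collection which equals $\alpha$ on $S$, equals $c$ at the
primes dividing $\fa$, and is trivial elsewhere. For $\fp\mid\fa$, Hilbert
reciprocity gives
\[
 \Bigl(\frac{\varpi_\fq}{\fp}\Bigr)
 =\Bigl(\frac{\varpi_\fp}{\fq}\Bigr)
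 \prod_{v\in S}(\varpi_\fp,\varpi_\fq)_v ,
\]
and the last product depends only on $\fp$ and on the type of $\fq$. So, given
the type, $\eta$ is in bijection with the action of the Frobenius of $\fq$ on
the elements $\sqrt{\varpi_\fp}$.

We apply Proposition \ref{Prop:equi} and Lemma \ref{Lem:indep} once more. Up
to an error $o(1)$, the classes $\eta_\fp$ are independent fair coins,
independent of the type of $\fq$. Moreover, given $\eta$ and the type, each
localization map on $\Sel_i(\eta)$ at $\fq$ is uniformly random. Thus $\eta$
has the same distribution as $\eta^{(N-1)}$. By Lemma \ref{Lem:unr} (i), the
local conditions for $c$ and for $\eta$ differ only at $\fq$. Hence
$(r_1(c),r_2(c))$ is obtained from $(r_1(\eta),r_2(\eta))$ by one more step of
the chain. Since $\rho\otimes\rho$ is stationary, the theorem follows. \qed

\section{The local-global principle and proof of Theorem \ref{main}}
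\label{Sec:LG}

\begin{lemma}\label{Lem:MW}
Let $t$ be good and $r_1(c)=r_2(c)=0$. Suppose that $c$ has odd valuation at
two primes outside $S$ with different residue characteristics. Then
$P^c(k)=0$.
\end{lemma}

\begin{proof}
Both $\lambda_1$ and $\lambda_2$ are surjective on rational points of the
twists, so $P^c(k)=2P^c(k)$. By the Mordell--Weil theorem, $P^c(k)$ is finite
of odd order. For an odd prime $\ell$, one of the two given primes does not
divide $\ell$, and an element of its inertia group acts on $P^c[\ell]$ by
$-1$. Hence $P^c(k)[\ell]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take the polynomials $h-t$ with $h$ generic and $t$ good. They are Zariski
dense in $U_d$ by Proposition \ref{Prop:good}. Each pencil $C_t$ has an
irreducible member with one node, so it is not isotrivial. Its good members
therefore lie in infinitely many isomorphism classes over $\bar k$.

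(i) The curve $C_{h-t,c}$ is a twist of $C_t$, so it is smooth. It has the
rational point $O$, and Lemma \ref{Lem:local} applies over each completion.

(ii) The Prym variety of $C_{h-t,c}$ is $P^c$. The fixed points of $\iota$
other than $O$ correspond to the $a\ge3$ roots of $F-t$, which form one Galois
orbit because $\Gamma_2=S_a$. The condition on two primes in Lemma
\ref{Lem:MW} excludes only $o(X)$ elements of $\mathcal{T}(X)$. By Theorem
\ref{Thm:dist} and \eqref{Eq:count}, the classes $c$ with $P^c(k)=0$ have
lower density at least
\[
 0.9998\cdot\rho(0)^2>0.0439 .
\]
For these $c$, Theorem \ref{Thm:obs} shows that $C_{h-t,c}$ has no linear
determinantal representation over $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $d\le2$, see \cite[\S6]{Ish15}. For $d=3$, there is an elliptic curve over
$k$ with trivial Mordell--Weil group by \cite[Theorem 1.1]{MR10}, and its
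Weierstrass cubic fails the principle by \cite[\S9]{Ish15}. For $d\ge4$, apply
Theorem \ref{main}.
\end{proof}

\end{document}
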